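\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,mathtools,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\let\leq=\leqslant
\let\geq=\geqslant
\newcommand{\benroman}{\begin{enumerate}[\normalfont (i)]}
\newcommand{\eroman}{\end{enumerate}}
\newcommand{\val}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\dom}{dom}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{RealizationLemma}[Theorem]{Realization Lemma}
\newtheorem{HomomorphismTheorem}[Theorem]{Homomorphism Theorem}
\newtheorem{BiembeddingTheorem}[Theorem]{Bi-embedding Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
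\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Keisler's theorem in ZFC via bi-embeddable ultrapowers]{Keisler's theorem in ZFC via bi-embeddable ultrapowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Keisler proved that if $2^\lambda=\lambda^+$, then elementarily equivalent structures of size $\leq 2^\lambda$ in a language of size $\leq\lambda$ have isomorphic ultrapowers over $\lambda$. The conclusion fails whenever $2^\lambda>\lambda^+$. We prove in ZFC that such structures always have \emph{elementarily bi-embeddable} ultrapowers over $\lambda$, and that positively equivalent ones have \emph{homomorphically equivalent} ultrapowers over $\lambda$. It follows that the positive Keisler theorem of Moraschini, Wannenburg, and Yamamoto holds in ZFC with Keisler's original index set. The method also yields an ultrafilter over $\omega$ for which elementarily equivalent ultraproducts of finite structures, below a fixed infinite nonstandard size, are isomorphic.
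\end{abstract}

\maketitle

\section{Introduction}

Two structures are \emph{homomorphically equivalent} when each of them admits a homomorphism into the other, and \emph{elementarily bi-embeddable} when each of them admits an elementary embedding into the other. In the second case they are elementarily equivalent. In the first they are \emph{positively equivalent}, that is, they agree on the sentences obtained from atomic formulas and $\bot$ by means of $\land$, $\lor$, and $\exists$ (see, e.g., \cite{PY18}). Neither implication can be reversed unless the structures are first enlarged, and the classical way to enlarge them is to take ultrapowers.

Given an infinite cardinal $\lambda$, call a structure \emph{$\lambda$-small} when its language has size $\leq\lambda$ and its universe has size $\leq 2^\lambda$. Keisler showed that if $2^\lambda=\lambda^+$, then elementarily equivalent $\lambda$-small structures have isomorphic ultrapowers over $\lambda$ \cite{Ke61,Ke64}. Shelah eliminated the generalized continuum hypothesis (GCH) by enlarging the index set: for structures of size $\mu$ he uses an ultrafilter over $2^\mu$ \cite{Sh71}. For structures of size continuum, this replaces $\omega$ by $2^{2^{\aleph_0}}$. Some enlargement is unavoidable, since Golshani and Shelah proved that Keisler's statement for $\lambda=\omega$ is equivalent to the continuum hypothesis (CH) \cite{GS23}. Even its restriction to countable structures can fail \cite{Sh92}, and it does fail in the random model \cite{Go24}.

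Moraschini, Wannenburg, and Yamamoto brought Keisler's theorem to positive logic \cite{MWY23}. They introduced \emph{prime powers} and proved that, under GCH, positive equivalence amounts to the existence of isomorphic prime powers of ultrapowers. They asked whether GCH is needed. The aim of this paper is to show that, both in positive and in classical logic, one can dispense with GCH \emph{and} keep Keisler's index set, provided that the isomorphism between the ultrapowers is replaced by a pair of maps in opposite directions.

Our main result, proved in ZFC, is that positively equivalent $\lambda$-small structures have homomorphically equivalent ultrapowers over $\lambda$ (Theorem \ref{Thm: homomorphism}). Hence, elementarily equivalent $\lambda$-small structures have elementarily bi-embeddable ultrapowers over $\lambda$ (Theorem \ref{Thm: biembedding}). As in Keisler's theorem, a single ultrafilter serves for all the structures of size $\leq\lambda^+$. Since homomorphically equivalent structures have isomorphic prime powers, the theorem of \cite{MWY23} holds in ZFC with ultrapowers indexed by $\lambda$ and prime powers indexed by $\omega$ (Theorem \ref{Thm: positive Keisler}). For instance, for structures of size continuum in a countable language all the index sets are countable. Neither of the two bounds in the definition of $\lambda$-smallness can be raised (Examples \ref{Exa: size} and \ref{Exa: language}).

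The ultrafilter is constructed from an independent family of functions, a technique of Kunen \cite{Ku72} and Shelah \cite{Sh71}, \cite[Ch.\ VI]{Sh90} (see also \cite{MS14}). It is well known that this technique can place a given structure of size $2^\lambda$ inside an ultrapower over $\lambda$ (see, e.g., \cite{FS10} for linear orders). Our difficulty is that the structure to be embedded is itself an ultrapower by the ultrafilter under construction. In \cite{ER72,GS23,Go24} this circularity is handled by realizing types with Cohen generic functions, whose existence requires an additional axiom. We observe that an unused member of the independent family is generic enough for every type whose parameters also come from the family, regardless of which other sets have entered the filter, as long as these are somewhere dense. This is all that is needed to build a map in one direction, and many such maps can be built together.

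The method has two consequences for ultraproducts over $\omega$. First, for some nonprincipal ultrafilter over the primes, the ultraproducts of the fields $\mathbb{Q}_p$ and $\mathbb{F}_p((t))$ are elementarily bi-embeddable (Example \ref{Exa: Ax Kochen}). Second, for finite factors of suitably bounded size it produces isomorphisms (Theorem \ref{Thm: finite}).

\section{Ample filters}

Throughout this section $\lambda$ is an infinite cardinal and $\kappa$ a cardinal such that $\lambda\leq\kappa<2^\lambda$. Structures are nonempty and filters are proper. We abbreviate the ultrapower of $M$ by $U$ as $M^U$ and often write a function in place of its class in an ultraproduct. For a formula $\varphi$ and a tuple $\vec{a}$ of elements of a product $\prod_{x\in X}M_x$, let
\[
\val{\varphi(\vec{a})}\coloneqq\{x\in X\mid M_x\vDash\varphi(\vec{a}(x))\}.
\]

We will work with the usual independent family of functions (see \cite{EK65}). Its domain is
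\[
I\coloneqq\{\langle s,t\rangle\mid s\text{ is a finite subset of }\lambda\text{ and }t\colon\mathcal{P}(s)\to\lambda\},
\]
which has size $\lambda$. For each $\xi\in\mathcal{P}(\lambda)$ define $g_\xi\colon I\to\lambda$ by $g_\xi(s,t)\coloneqq t(\xi\cap s)$. A \emph{condition} is a finite partial function $p$ from $\mathcal{P}(\lambda)$ to $\lambda$. With it we associate the set
\[
[p]\coloneqq\{i\in I\mid g_\xi(i)=p(\xi)\text{ for every }\xi\in\dom p\}.
\]
This set is nonempty. Indeed, there is a finite $s\subseteq\lambda$ for which the sets $\xi\cap s$ with $\xi\in\dom p$ are distinct, and then $t$ can be chosen so that $t(\xi\cap s)=p(\xi)$ for all these $\xi$.

\begin{Definition}
A set $A\subseteq I$ is \emph{dense in} a condition $p$ when $A\cap[q]\neq\emptyset$ for every condition $q\supseteq p$. It is \emph{somewhere dense} when it is dense in some condition, and \emph{nowhere dense} otherwise.
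\end{Definition}

\begin{Proposition}\label{Prop: dense}
The following hold:
\benroman
\item\label{item: restrict} If $A$ is dense in $p$ and $q\supseteq p$ is a condition, then $A\cap[q]$ is dense in $q$;
\item\label{item: ideal} The nowhere dense sets form a proper ideal of $\mathcal{P}(I)$.
\eroman
\end{Proposition}

\begin{proof}
For (\ref{item: restrict}), if $r\supseteq q$, then $A\cap[q]\cap[r]=A\cap[r]\neq\emptyset$. For (\ref{item: ideal}), it is clear that $\emptyset$ and all subsets of nowhere dense sets are nowhere dense, whereas $I$ is not. Suppose that $A$ and $B$ are nowhere dense. Every condition $p$ extends to some $q$ with $A\cap[q]=\emptyset$, and $q$ extends to some $r$ with $B\cap[r]=\emptyset$. Hence, $A\cup B$ is not dense in $p$.
\end{proof}

Our ultrafilters will be approximated by filters of the following kind.

\begin{Definition}
A filter over $I$ is \emph{$\kappa$-ample} when its members are somewhere dense and it has a base of size $\leq\kappa$.
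\end{Definition}

\noindent The union of a nonempty chain of at most $\kappa$ filters, each of which is $\kappa$-ample, is again $\kappa$-ample.

\begin{Example}[\textsf{The initial filter}]\label{Exa: initial}
For each $n\in\omega$ let $E_n\coloneqq\{i\in I\mid n\leq g_\emptyset(i)<\omega\}$. The set $E_n$ is dense in the condition $\{\langle\emptyset,n\rangle\}$, and $E_{n+1}\subseteq E_n$. Therefore, these sets generate a $\lambda$-ample filter $F_0$. Since $\bigcap_n E_n=\emptyset$, every ultrafilter extending $F_0$ is countably incomplete.
\qed
\end{Example}

A filter \emph{decides} a set when it contains either the set or its complement. For $A\subseteq I\times I$ and $i\in I$, let $A_i\coloneqq\{j\in I\mid\langle i,j\rangle\in A\}$. Every filter $F$ over $I$ induces the filter
\[
F\otimes F\coloneqq\{A\subseteq I\times I\mid\{i\in I\mid A_i\in F\}\in F\}.
\]
If $U$ is an ultrafilter extending $F$, then $U\otimes U$ is an ultrafilter extending $F\otimes F$. Moreover, $M^{U\otimes U}\cong(M^U)^U$ for every structure $M$.

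\begin{Proposition}\label{Prop: decide}
Let $F$ be $\kappa$-ample and let $\mathcal{A}\subseteq\mathcal{P}(I)$ and $\mathcal{B}\subseteq\mathcal{P}(I\times I)$ have size $\leq\kappa$. There exists a $\kappa$-ample $G\supseteq F$ such that $G$ decides the members of $\mathcal{A}$ and $G\otimes G$ decides those of $\mathcal{B}$.
\end{Proposition}

\begin{proof}
Since $F$ is disjoint from the ideal of nowhere dense sets, it extends to an ultrafilter $V$ disjoint from this ideal. Let $\mathcal{C}$ consist of the members of $\mathcal{A}$, of the sets $B_i$ for $B\in\mathcal{B}$ and $i\in I$, and of the sets $B^\ast\coloneqq\{i\in I\mid B_i\in V\}$ for $B\in\mathcal{B}$. As $\lambda\leq\kappa$, we have $|\mathcal{C}|\leq\kappa$. For each $C\in\mathcal{C}$ add to $F$ whichever of $C$ and $I\smallsetminus C$ belongs to $V$, and let $G$ be the filter so generated. Then $G\subseteq V$ is $\kappa$-ample and decides the members of $\mathcal{C}$.

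Consider $B\in\mathcal{B}$. We have $B_i\in G$ for $i\in B^\ast$ and $I\smallsetminus B_i\in G$ for $i\notin B^\ast$. As $G$ decides $B^\ast$, it follows that $G\otimes G$ decides $B$.
\end{proof}

For $Z\subseteq I\times\lambda$ and $\xi\in\mathcal{P}(\lambda)$, let
\[
Z^\xi\coloneqq\{i\in I\mid\langle i,g_\xi(i)\rangle\in Z\}.
\]
The main property of ample filters is that requirements which can be met one at a time by constants can be met all at once by some $g_\xi$.

\begin{RealizationLemma}\label{Lem: realization}
Let $F$ be $\kappa$-ample and let $\mathcal{Z}$ be a nonempty family of at most $\kappa$ subsets of $I\times\lambda$, closed under binary intersections. Suppose that for every $B\in F$ and $Z\in\mathcal{Z}$ there exists $\alpha<\lambda$ such that
\begin{equation}\label{Eq: local}
\{i\in B\mid\langle i,\alpha\rangle\in Z\}\text{ is somewhere dense.}
\end{equation}
Then there are $\xi\in\mathcal{P}(\lambda)$ and a $\kappa$-ample $G\supseteq F$ such that $Z^\xi\in G$ for every $Z\in\mathcal{Z}$.
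\end{RealizationLemma}

\begin{proof}
Fix a base $\mathcal{B}$ of $F$ of size $\leq\kappa$. For each $B\in\mathcal{B}$ and $Z\in\mathcal{Z}$ choose $\alpha_{BZ}<\lambda$ and a condition $p_{BZ}$ such that
\[
A_{BZ}\coloneqq\{i\in B\mid\langle i,\alpha_{BZ}\rangle\in Z\}\text{ is dense in }p_{BZ}.
\]
Since $\kappa<2^\lambda$, some $\xi\in\mathcal{P}(\lambda)$ lies outside the domains of all these conditions. Thus,
\[
q_{BZ}\coloneqq p_{BZ}\cup\{\langle\xi,\alpha_{BZ}\rangle\}
\]
is a condition. By Proposition \ref{Prop: dense}(\ref{item: restrict}) the set $A_{BZ}\cap[q_{BZ}]$ is somewhere dense. It is included in $B\cap Z^\xi$, because $g_\xi$ has constant value $\alpha_{BZ}$ on $[q_{BZ}]$. Consequently,
\[
\{B\cap Z^\xi\mid B\in\mathcal{B}\text{ and }Z\in\mathcal{Z}\}
\]
is a downward directed family of at most $\kappa$ somewhere dense sets. The filter $G$ that it generates is as required.
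\end{proof}

Given a structure $N$ and a surjection $\nu\colon\lambda\to N$, we call the maps $\nu\circ g_\xi\in N^I$ the \emph{coordinate functions} of $\langle N,\nu\rangle$. Types over coordinate functions can be realized by coordinate functions:

\begin{Corollary}\label{Cor: types}
Let $F$ be $\kappa$-ample and let $\Sigma$ be a nonempty set of at most $\kappa$ formulas $\sigma(v)$, closed under conjunction, whose parameters are coordinate functions of $\langle N,\nu\rangle$. If $\val{\exists v\,\sigma(v)}\in F$ for every $\sigma\in\Sigma$, there are a coordinate function $c$ and a $\kappa$-ample $G\supseteq F$ such that $\val{\sigma(c)}\in G$ for every $\sigma\in\Sigma$.
\end{Corollary}

\begin{proof}
For each $\sigma=\varphi(v,\vec{c})$ in $\Sigma$ let
\[
Z_\sigma\coloneqq\{\langle i,\alpha\rangle\in I\times\lambda\mid N\vDash\varphi(\nu(\alpha),\vec{c}(i))\}.
\]
These sets are closed under binary intersections and $Z_\sigma^\xi=\val{\sigma(\nu\circ g_\xi)}$. Therefore, it suffices to verify Condition (\ref{Eq: local}).

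Let $B\in F$ and $\sigma=\varphi(v,\vec{c})\in\Sigma$. The set $B\cap\val{\exists v\,\sigma(v)}$ belongs to $F$, so it is dense in some condition $p$. By extending $p$, we may assume that $\vec{c}$ has a constant value $\vec{a}$ on $[p]$. Since $[p]$ meets $\val{\exists v\,\sigma(v)}$, there exists $\alpha<\lambda$ such that $N\vDash\varphi(\nu(\alpha),\vec{a})$. Then $\{i\in B\mid\langle i,\alpha\rangle\in Z_\sigma\}$ includes the somewhere dense set $B\cap[p]$.
\end{proof}

A map $d\colon[\lambda]^{<\omega}\to\mathcal{P}(I)$ is \emph{antitone} when $s\subseteq t$ implies $d(t)\subseteq d(s)$. A \emph{multiplicative refinement} of $d$ is a map $e\colon[\lambda]^{<\omega}\to\mathcal{P}(I)$ such that $e(s)\subseteq d(s)$ and $e(s\cup t)=e(s)\cap e(t)$ for all $s$ and $t$. An ultrafilter $U$ over a set of size $\lambda$ is \emph{good} when every antitone map with values in $U$ has a multiplicative refinement with values in $U$. The inductive step of Kunen's construction of good ultrafilters \cite{Ku72} takes the following form.

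\begin{Corollary}\label{Cor: good}
If $F$ is $\kappa$-ample and $d\colon[\lambda]^{<\omega}\to F$ is antitone, then $d$ has a multiplicative refinement with values in some $\kappa$-ample $G\supseteq F$.
\end{Corollary}

\begin{proof}
Let $\{s_\alpha\mid\alpha<\lambda\}$ enumerate $[\lambda]^{<\omega}$ and put
\[
Z_s\coloneqq\{\langle i,\alpha\rangle\in I\times\lambda\mid s\subseteq s_\alpha\text{ and }i\in d(s_\alpha)\}.
\]
Then $Z_{s\cup t}=Z_s\cap Z_t$. When $s_\alpha=s$, the set in Condition (\ref{Eq: local}) for $Z_s$ is $B\cap d(s)$, which belongs to $F$. Take $\xi$ and $G$ from the Realization Lemma and let $e(s)\coloneqq Z_s^\xi$. This map is multiplicative, and $e(s)\subseteq d(s)$ because $d$ is antitone.
\end{proof}

\section{Positive equivalence}

We recall the construction of \cite[Sec.\ 2]{MWY23}. Let $\mathbb{X}$ be a poset in which the elements below any given one are well ordered, and let $F$ be a prime filter of the lattice of upsets of $\mathbb{X}$. Suppose that endomorphisms $f_{xy}$ of a structure $M$ are given for $x\leq y$, with $f_{xx}$ the identity and $f_{xz}=f_{yz}\circ f_{xy}$. A \emph{section} is a map $a\colon V\to M$ with $V\in F$ such that $f_{xy}(a(x))=a(y)$ whenever $x\leq y$ in $V$.

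\begin{Definition}
The \emph{prime power} of $M$ determined by these data is the structure of sections modulo agreement on a member of $F$. Its operations are computed pointwise, and a basic relation holds in it when it holds pointwise on a member of $F$. We say that it is \emph{indexed by} $\mathbb{X}$.
\end{Definition}

\begin{Proposition}[{\cite[Exa.\ 2.8, Thm.\ 2.10, Prop.\ 2.13]{MWY23}}]\label{Prop: MWY}
The following hold for a structure $M$:
\benroman
\item\label{item: chain} For every endomorphism $f$ of $M$, the direct limit of $M\xrightarrow{f}M\xrightarrow{f}\cdots$ is isomorphic to a prime power of $M$ indexed by $\omega$;
\item\label{item: Los} Every prime power of $M$ is positively equivalent to $M$;
\item\label{item: inductive} If $\varphi$ and $\psi$ are positive and the sentence $\forall\vec{v}\,(\varphi\to\psi)$ holds in $M$, then it holds in every prime power of $M$.
\eroman
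\end{Proposition}

This section is devoted to the next two results, both of which are theorems of ZFC.\footnote{The ultrafilter is constructed for the purpose. We do not know whether, for structures of size $\leq\lambda^+$, ZFC proves that every countably incomplete good ultrafilter over $\lambda$ will do.}

\begin{HomomorphismTheorem}\label{Thm: homomorphism}
Let $\lambda$ be an infinite cardinal and $\mathsf{K}$ a set of $\lambda$-small structures with $|\mathsf{K}|\leq2^\lambda$. There exists a countably incomplete good ultrafilter $U$ over $\lambda$ with the following property. If $M$ is a $\lambda$-small structure that belongs to $\mathsf{K}$ or has size $\leq\lambda^+$, and $N$ is any structure in the same language, then
\[
N\text{ satisfies the positive theory of }M\ \text{ if and only if }\ \text{there is a homomorphism }M^U\to N^U.
\]
\end{HomomorphismTheorem}

\begin{Theorem}\label{Thm: positive Keisler}
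The following are equivalent for $\lambda$-small structures $M$ and $N$ in the same language:
\benroman
\item\label{item: pk1} $M$ and $N$ are positively equivalent;
\item\label{item: pk2} $M^U$ and $N^U$ are homomorphically equivalent for some ultrafilter $U$ over $\lambda$;
\item\label{item: pk3} $M^U$ and $N^U$ have isomorphic prime powers indexed by $\omega$ for some ultrafilter $U$ over $\lambda$;
\item\label{item: pk4} Some prime power of an ultrapower of $M$ is isomorphic to a prime power of an ultrapower of $N$.
\eroman
Moreover, the same $U$ can be used for all the pairs of structures of size $\leq\lambda^+$.
\end{Theorem}

Any two structures are $\lambda$-small for some $\lambda$, so the equivalence of (\ref{item: pk1}) and (\ref{item: pk4}) answers the question attached to \cite[Thm.\ 3.2]{MWY23}. Before turning to the proofs, we show that Theorem \ref{Thm: positive Keisler} fails if either the universes or the languages are allowed to be larger.

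\begin{Example}[\textsf{Larger universes}]\label{Exa: size}
The strict linear orders $M=\langle(2^\lambda)^+;<\rangle$ and $N=\langle\omega;<\rangle$ have the same finite substructures up to isomorphism, so they are positively equivalent. Homomorphisms between strict linear orders are injective, and ultrapowers of $N$ over $\lambda$ have size $\leq2^\lambda$. Hence, no ultrapower of $M$ maps homomorphically into one of them.
\qed
\end{Example}

The next example is a variant of \cite[Exa.\ 3.5]{MWY23}.

\begin{Example}[\textsf{Larger languages}]\label{Exa: language}
Let $N$ be $\langle\lambda^+;<\rangle$ with a constant for each element, and let $M$ be obtained from $N$ by adding an unnamed maximum $m$. The inclusion of $N$ into $M$ is a homomorphism. Conversely, the truth of a positive sentence in $M$ involves finitely many constants and witnesses, and $m$ can be replaced by an ordinal below $\lambda^+$ that exceeds all the other ones. Thus, $M$ and $N$ are positively equivalent.

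Let $U$ and $V$ be ultrafilters over $\lambda$. We will show that $M^U$ and $N^V$ have no isomorphic prime powers, however these are indexed. By Proposition \ref{Prop: MWY}(\ref{item: inductive}) every prime power of $N^V$ satisfies $\forall v\,\exists w\,(v<w)$. On the other hand, every subset of $\lambda^+$ of size $\leq\lambda$ is bounded, so $m$ is the only element of $M^U$ above all the constants. It is therefore fixed by every endomorphism of $M^U$. Consequently, in every prime power of $M^U$ the constant map with value $m$ is a section, and no element lies strictly above its class.
\qed
\end{Example}

The Homomorphism Theorem will be derived from the following statement, in which $I$ is the set of size $\lambda$ defined in the previous section. A \emph{problem} is a triple $P=\langle\{M_x\mid x\in I\times I\},N,\nu\rangle$, where $N$ and the various $M_x$ are $\lambda$-small structures in a common language and $\nu\colon\lambda\to N$ is a surjection. For an ultrafilter $U$ over $I$, we let
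\[
M_P^U\coloneqq\prod_{x\in I\times I}M_x/(U\otimes U).
\]

\begin{Theorem}\label{Thm: technical}
For every set $\mathsf{P}$ of at most $2^\lambda$ problems there exists a countably incomplete good ultrafilter $U$ over $I$ such that the following holds for each $P=\langle\{M_x\mid x\in I\times I\},N,\nu\rangle$ in $\mathsf{P}$. If $N$ satisfies the positive theory of $M_P^U$, there is a homomorphism $M_P^U\to N^U$ whose values are classes of coordinate functions of $\langle N,\nu\rangle$.
\end{Theorem}

We will also use the following classical fact.

\begin{Theorem}[{\cite{Ke64}; see \cite[Thms.\ 5.1.14 and 6.1.8]{CK90}}]\label{Thm: saturation}
Let $U$ be a countably incomplete good ultrafilter over a set of size $\lambda$ and $M$ a structure in a language of size $\leq\lambda$. Then $M^U$ is $\lambda^+$-saturated. In particular, every structure of size $\leq\lambda^+$ that is elementarily equivalent to $M$ embeds elementarily into $M^U$.
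\end{Theorem}

\begin{proof}[Proof of the Homomorphism Theorem]
Up to isomorphism and renaming of symbols, there are at most $2^\lambda$ structures whose universe and language have size $\leq\lambda$. We may therefore assume that $\mathsf{K}$ contains a copy of each of them. For every $M\in\mathsf{K}$ and every isomorphism type of structures $N$ of size $\leq\lambda$ in the language of $M$, form a problem from the constant family with value $M$, a representative $N$, and a surjection $\lambda\to N$. This gives at most $2^\lambda$ problems. Let $U$ be the ultrafilter provided by Theorem \ref{Thm: technical}, which we may regard as an ultrafilter over $\lambda$.

Let $M$ and $N$ be as in the statement. The implication from right to left follows from \L o\'s's Theorem, since homomorphisms preserve positive sentences. Suppose then that $N$ satisfies the positive theory of $M$, and choose $N_0\preccurlyeq N$ of size $\leq\lambda$.

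We claim that $M$ embeds elementarily into $M_0^U$ for some $M_0\in\mathsf{K}$. If $M\in\mathsf{K}$, take $M_0\coloneqq M$. Otherwise $|M|\leq\lambda^+$. In this case, take $M_0\preccurlyeq M$ of size $\leq\lambda$, which we may assume to belong to $\mathsf{K}$, and apply Theorem \ref{Thm: saturation}.

By the claim, $M^U$ embeds into $(M_0^U)^U\cong M_0^{U\otimes U}$. The latter structure is elementarily equivalent to $M$, so its positive theory holds in $N_0$. By the choice of $U$ we obtain homomorphisms
\[
M^U\longrightarrow M_0^{U\otimes U}\longrightarrow N_0^U\longrightarrow N^U.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: positive Keisler}]
The implication (\ref{item: pk1})$\Rightarrow$(\ref{item: pk2}) follows from the Homomorphism Theorem with $\mathsf{K}=\{M,N\}$. For structures of size $\leq\lambda^+$ we can take $\mathsf{K}=\emptyset$, so that $U$ depends only on $\lambda$. To prove (\ref{item: pk2})$\Rightarrow$(\ref{item: pk3}), let $f\colon M^U\to N^U$ and $h\colon N^U\to M^U$ be homomorphisms and consider the direct limit of
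\[
M^U\xrightarrow{f}N^U\xrightarrow{h}M^U\xrightarrow{f}N^U\xrightarrow{h}\cdots
\]
It is also the direct limit of the cofinal subchain formed by the copies of $M^U$, with the map $h\circ f$, and of the one formed by the copies of $N^U$, with the map $f\circ h$. By Proposition \ref{Prop: MWY}(\ref{item: chain}) it is isomorphic to a prime power indexed by $\omega$ of each of $M^U$ and $N^U$. The implication (\ref{item: pk3})$\Rightarrow$(\ref{item: pk4}) is trivial, and (\ref{item: pk4})$\Rightarrow$(\ref{item: pk1}) holds by \L o\'s's Theorem and Proposition \ref{Prop: MWY}(\ref{item: Los}).
\end{proof}

It remains to construct the ultrafilter.

\begin{proof}[Proof of Theorem \ref{Thm: technical}]
For each problem $P=\langle\{M_x\mid x\in I\times I\},N,\nu\rangle$ in $\mathsf{P}$, let $A_P\coloneqq\prod_{x\in I\times I}M_x$. Notice that $|A_P|\leq(2^\lambda)^\lambda=2^\lambda$. By a \emph{task} we mean one of the following:
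\benroman
\item a subset of $I$;
\item an antitone map $[\lambda]^{<\omega}\to\mathcal{P}(I)$;
\item a pair $\langle P,a\rangle$ with $P\in\mathsf{P}$ and $a\in A_P$.
\eroman
There are exactly $2^\lambda$ tasks. Enumerate them without repetitions as $\langle\tau_\gamma\mid\gamma<2^\lambda\rangle$ and let $\kappa_\gamma\coloneqq\lambda+|\gamma|$. Then $\lambda\leq\kappa_\gamma<2^\lambda$, whether or not $2^\lambda$ is regular.

We will define an increasing chain $\langle F_\gamma\mid\gamma<2^\lambda\rangle$, where $F_\gamma$ is a $\kappa_\gamma$-ample filter. When treating a task $\langle P,a\rangle$, we may also define a coordinate function $h_P(a)$. We start from the filter $F_0$ of Example \ref{Exa: initial} and take unions at limit ordinals. The definition of $F_{\gamma+1}$ depends on $\tau_\gamma$.

If $\tau_\gamma$ is a subset of $I$, we use Proposition \ref{Prop: decide} to extend $F_\gamma$ to a $\kappa_\gamma$-ample filter $F_{\gamma+1}$ that decides it.

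If $\tau_\gamma$ is an antitone map $d$, we first extend $F_\gamma$ to a $\kappa_\gamma$-ample filter $G$ that decides every value of $d$. If all these values belong to $G$, Corollary \ref{Cor: good} provides a $\kappa_\gamma$-ample $F_{\gamma+1}\supseteq G$ containing the values of a multiplicative refinement of $d$. Otherwise, we let $F_{\gamma+1}\coloneqq G$.

Lastly, suppose that $\tau_\gamma=\langle P,a\rangle$. Let $D$ be the set of elements of $A_P$ on which $h_P$ has been defined so far. As $|D|\leq|\gamma|$, there are at most $\kappa_\gamma$ positive formulas $\varphi(v,\vec{d})$ with $\vec{d}\in D$. By Proposition \ref{Prop: decide} there exists a $\kappa_\gamma$-ample $G\supseteq F_\gamma$ such that, for each of them,
\begin{equation}\label{Eq: decided}
G\otimes G\text{ decides }\val{\varphi(a,\vec{d})}\quad\text{and}\quad G\text{ decides }\val{\exists v\,\varphi(v,h_P(\vec{d}))}.
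\end{equation}
Consider the set
\[
\Sigma\coloneqq\{\varphi(v,h_P(\vec{d}))\mid\varphi\text{ is positive, }\vec{d}\in D\text{, and }\val{\varphi(a,\vec{d})}\in G\otimes G\}.
\]
It contains $v=v$, it is closed under conjunction, and its parameters are coordinate functions. If
\begin{equation}\label{Eq: test}
\val{\exists v\,\sigma(v)}\in G\text{ for every }\sigma\in\Sigma,
\end{equation}
we use Corollary \ref{Cor: types} to choose a coordinate function $h_P(a)$ and a $\kappa_\gamma$-ample $F_{\gamma+1}\supseteq G$ such that
\begin{equation}\label{Eq: realized}
\val{\sigma(h_P(a))}\in F_{\gamma+1}\text{ for every }\sigma\in\Sigma.
\end{equation}
If Condition (\ref{Eq: test}) fails, we let $F_{\gamma+1}\coloneqq G$ and leave $h_P(a)$ undefined.

This completes the construction. Let $U\coloneqq\bigcup_{\gamma<2^\lambda}F_\gamma$. The tasks of the first kind ensure that $U$ is an ultrafilter, and it is countably incomplete because it extends $F_0$. If an antitone map has values in $U$, then these values belong to the filter $G$ that decided them when the map was treated. Hence, the map has a multiplicative refinement with values in $U$, and so $U$ is good.

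Now, fix $P=\langle\{M_x\mid x\in I\times I\},N,\nu\rangle$ in $\mathsf{P}$ such that $N$ satisfies the positive theory of $M_P^U$.

\begin{Claim}
The map $h_P$ is defined on the whole of $A_P$. Furthermore, for every positive formula $\psi$ and $\vec{d}\in A_P$,
\begin{equation}\label{Eq: preserve}
M_P^U\vDash\psi(\vec{d})\ \text{ implies }\ N^U\vDash\psi(h_P(\vec{d})).
\end{equation}
\end{Claim}

\begin{proof}[Proof of the Claim]
For $\gamma\leq2^\lambda$, let $D_\gamma$ be the set of all $a\in A_P$ such that $\langle P,a\rangle=\tau_\beta$ for some $\beta<\gamma$. We show by induction on $\gamma$ that $h_P$ is defined on $D_\gamma$ and that Condition (\ref{Eq: preserve}) holds for all tuples from $D_\gamma$, including the empty one. For $\gamma=0$ this is the assumption on $N$. The limit case is immediate, because tuples are finite. In the step from $\gamma$ to $\gamma+1$ there is nothing to prove unless $\tau_\gamma=\langle P,a\rangle$ for some $a$.

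In that case, let $D$, $G$, and $\Sigma$ be as in the construction. By the inductive hypothesis $D=D_\gamma$. Since $G\subseteq U$, Condition (\ref{Eq: decided}) and \L o\'s's Theorem yield
\begin{equation}\label{Eq: type}
\Sigma=\{\varphi(v,h_P(\vec{d}))\mid\varphi\text{ is positive, }\vec{d}\in D_\gamma\text{, and }M_P^U\vDash\varphi(a,\vec{d})\}.
\end{equation}
Suppose that $M_P^U\vDash\varphi(a,\vec{d})$, where $\varphi$ is positive and $\vec{d}\in D_\gamma$. The formula $\exists v\,\varphi$ is positive as well, so the inductive hypothesis gives $\val{\exists v\,\varphi(v,h_P(\vec{d}))}\in U$. As $G$ decides this set, it belongs to $G$. Thus, Condition (\ref{Eq: test}) holds and $h_P(a)$ is defined. Conditions (\ref{Eq: realized}) and (\ref{Eq: type}) now show that Condition (\ref{Eq: preserve}) holds for all tuples from $D_\gamma\cup\{a\}=D_{\gamma+1}$.
\end{proof}

Applying the Claim to the formula $v_1=v_2$, we see that $h_P$ induces a map from $M_P^U$ to $N^U$. Applying it to the other atomic formulas, we see that this map is a homomorphism. By construction, its values are classes of coordinate functions.
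\end{proof}

\begin{Example}[\textsf{Passive structural completeness}]
Passive structural completeness is the property of a quasivariety that its nontrivial members are pairwise positively equivalent \cite{MRW20}. It is the application to algebraic logic proposed in \cite{MWY23}. By Theorem \ref{Thm: positive Keisler}, one ultrafilter $U$ over $\omega$ tests it for all quasivarieties in countable languages. Such a quasivariety has the property exactly when the $U$-ultrapowers of any two of its nontrivial countable members are homomorphically equivalent or, equivalently, have isomorphic prime powers indexed by $\omega$.
\qed
\end{Example}

\section{Elementary equivalence}

The \emph{Morleyization} of a structure is its expansion by a relation symbol for each formula. This operation preserves $\lambda$-smallness and elementary equivalence, and it commutes with ultraproducts. Moreover, the homomorphisms between the Morleyizations of two structures are exactly the elementary embeddings between them. Applying the Homomorphism Theorem to Morleyizations, we obtain the following.

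\begin{BiembeddingTheorem}\label{Thm: biembedding}
Two $\lambda$-small structures $M$ and $N$ are elementarily equivalent if and only if $M^U$ and $N^U$ are elementarily bi-embeddable for some ultrafilter $U$ over $\lambda$. The ultrafilter can be taken to be countably incomplete and good, and to be the same for all the pairs of structures of size $\leq\lambda^+$.
\end{BiembeddingTheorem}

When $2^\lambda=\lambda^+$, these ultrapowers are finite or saturated of size $\lambda^+$, hence isomorphic, and we recover Keisler's theorem. In every other case, bi-embeddability cannot be improved to isomorphism. This is shown by the argument of Golshani and Shelah \cite[Thm.\ 2.1]{GS23}, which they state for $\lambda=\omega$.

\begin{Example}[\textsf{Dense linear orders}]\label{Exa: GS}
Suppose that $2^\lambda>\lambda^+$. Let $N$ be a dense linear order without endpoints of size $\lambda^{++}$ with two points whose sets of predecessors have cofinalities $\lambda^+$ and $\lambda^{++}$, respectively. Then $N$ and $\langle\mathbb{Q};<\rangle$ are $\lambda$-small and elementarily equivalent. Regular cofinalities above $\lambda$ are unchanged in ultrapowers over $\lambda$, so no automorphism of such an ultrapower of $N$ sends one of the two points to the other. In contrast, translations act transitively on every ultrapower of $\langle\mathbb{Q};<\rangle$.
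\qed
\end{Example}

\begin{Corollary}
CH holds if and only if, for every nonprincipal ultrafilter $U$ over $\omega$, any two elementarily bi-embeddable $U$-ultrapowers of $\omega$-small structures are isomorphic.
\end{Corollary}

\begin{proof}
Under CH such ultrapowers are elementarily equivalent, and either finite or saturated of size $\aleph_1$. If CH fails, apply the Bi-embedding Theorem to the structures of Example \ref{Exa: GS}.
\end{proof}

The information on coordinate functions in Theorem \ref{Thm: technical} allows us to pass from ultrapowers to ultraproducts.

\begin{Theorem}\label{Thm: ultraproducts}
Let $\{M_n\mid n\in\omega\}$ and $\{N_n\mid n\in\omega\}$ be families of $\omega$-small structures in the same language. Suppose that their ultraproducts by some nonprincipal ultrafilter $V$ over $\omega$ have the same complete theory $T$. Then there exists a nonprincipal ultrafilter $U$ over $\omega$ such that $\prod_nM_n/U$ and $\prod_nN_n/U$ are elementarily bi-embeddable models of $T$.
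\end{Theorem}

\begin{proof}
We work with $\lambda=\omega$ and replace all structures by their Morleyizations. Fix a model $K$ of $T$ with a surjection $\nu\colon\omega\to K$, a bijective enumeration $I=\{i_k\mid k\in\omega\}$, and an enumeration $\{\varphi_k\mid k\in\omega\}$ of all formulas. By the definition of the maps $g_\xi$, the set
\[
R_k\coloneqq\{\nu(g_\xi(i_k))\mid\xi\in\mathcal{P}(\omega)\}
\]
is finite. Say that a map $e$ from $R_k$ to a structure $L$ is \emph{$k$-correct} when $K\vDash\varphi_m(\vec{r})$ implies $L\vDash\varphi_m(e(\vec{r}))$ for every $m\leq k$ and $\vec{r}\in R_k$. The existence of such a map is expressed by a single sentence, which holds in $K$ and so belongs to $T$. Since $V$ is nonprincipal, we can choose $n_0<n_1<\cdots$ and $k$-correct maps
\[
e_k\colon R_k\to M_{n_k}\quad\text{and}\quad e'_k\colon R_k\to N_{n_k}.
\]

Write $A_{i_k}\coloneqq M_{n_k}$ and $B_{i_k}\coloneqq N_{n_k}$. Apply Theorem \ref{Thm: technical} to the two problems with target $\langle K,\nu\rangle$ whose factors at $\langle i,j\rangle$ are $A_i$ and $B_i$, respectively. Let $U$ be the resulting ultrafilter over $I$ and put
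\[
A\coloneqq\prod_{i\in I}A_i/U\quad\text{and}\quad B\coloneqq\prod_{i\in I}B_i/U.
\]
For each coordinate function $c$ define $\hat{c}\in\prod_iB_i$ by $\hat{c}(i_k)\coloneqq e'_k(c(i_k))$. Each formula is preserved by all but finitely many of the maps $e'_k$. As $U$ is nonprincipal, for every formula $\varphi$ and all coordinate functions $c_1,\dots,c_m$,
\begin{equation}\label{Eq: transfer}
K^U\vDash\varphi(c_1,\dots,c_m)\ \text{ implies }\ B\vDash\varphi(\hat{c}_1,\dots,\hat{c}_m).
\end{equation}
In particular, $B\vDash T$, and similarly $A\vDash T$.

The structure $A$ embeds elementarily into the ultraproduct associated with the first problem, by sending $a$ to the function $\langle i,j\rangle\mapsto a(i)$. That ultraproduct is therefore a model of $T$, and Theorem \ref{Thm: technical} provides a homomorphism $A\to K^U$ whose values are classes of coordinate functions. By Condition (\ref{Eq: transfer}), composing it with $c\mapsto\hat{c}$ gives a well-defined homomorphism $A\to B$, which is an elementary embedding. Symmetrically, $B$ embeds elementarily into $A$. It remains to transfer $U$ to $\omega$ along the injection $i_k\mapsto n_k$.
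\end{proof}

\begin{Example}[\textsf{Valued fields}]\label{Exa: Ax Kochen}
Ax and Kochen proved that $\prod_p\mathbb{Q}_p/U$ and $\prod_p\mathbb{F}_p((t))/U$ are elementarily equivalent for every nonprincipal ultrafilter $U$ over the primes, and isomorphic under CH \cite{AK65}. Shelah showed that, consistently, they fail to be isomorphic for some $U$ \cite{Sh94}. All the factors have size continuum. By Theorem \ref{Thm: ultraproducts}, ZFC proves that the two fields are elementarily bi-embeddable for some nonprincipal $U$.
\qed
\end{Example}

Our maps need not be onto, because Corollary \ref{Cor: types} applies only to types over coordinate functions. For finite factors of suitably bounded size this restriction disappears, and a back-and-forth argument becomes available. Shelah proved it consistent with the failure of CH that, for some nonprincipal ultrafilter over $\omega$, all elementarily equivalent ultraproducts of finite structures in a countable language are isomorphic \cite{Sh92}. Below an infinite bound, this is a theorem of ZFC. The proof is given in the Appendix.

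\begin{Theorem}\label{Thm: finite}
There are an ultrafilter $U$ over $\omega$ and a map $b\colon\omega\to\omega$ such that
\benroman
\item $\{n\in\omega\mid b(n)\geq k\}\in U$ for every $k\in\omega$;
\item if $M_n$ and $N_n$ are structures of size $\leq b(n)$ in a common countable language, and $\prod_nM_n/U$ and $\prod_nN_n/U$ are elementarily equivalent, then these ultraproducts are isomorphic.
\eroman
\end{Theorem}

\section*{Appendix}

\begin{proof}[Proof of Theorem \ref{Thm: finite}]
We take $\lambda=\omega$ and construct $U$ over the countable set $I$. Let $b(i)\coloneqq g_\emptyset(i)+1$. The first requirement holds for every ultrafilter extending the filter $F_0$ of Example \ref{Exa: initial}.

Consider the pairs $P=\langle\{M^0_i\mid i\in I\},\{M^1_i\mid i\in I\}\rangle$ of families of structures in a common countable language such that the universe of each $M^\ell_i$ is a nonempty initial segment of $\{0,\dots,b(i)-1\}$. Up to renaming of symbols there are $2^{\aleph_0}$ of them, and it suffices to deal with these. This time a task is either a subset of $I$ or a triple $\langle P,\ell,a\rangle$ with $\ell\in\{0,1\}$ and $a\in\prod_iM^\ell_i$. Enumerate the tasks as $\langle\tau_\gamma\mid\gamma<2^{\aleph_0}\rangle$ and let $\kappa_\gamma\coloneqq\aleph_0+|\gamma|$.

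Starting from $F_0$, we build an increasing chain of $\kappa_\gamma$-ample filters $F_\gamma$. We also build relations
\[
H_P\subseteq\prod_{i\in I}M^0_i\times\prod_{i\in I}M^1_i,
\]
which are initially empty and receive at most one pair at each stage. At limit ordinals we take unions, and subsets of $I$ are decided by Proposition \ref{Prop: decide}.

Suppose that $\tau_\gamma=\langle P,0,a\rangle$, the case $\ell=1$ being symmetric. Below, $\vec{d}$ and $\vec{e}$ range over the tuples that are componentwise related by the current $H_P$. Extend $F_\gamma$ to a $\kappa_\gamma$-ample filter $G$ that decides $\val{\varphi(a,\vec{d})}$ and $\val{\exists v\,\varphi(v,\vec{e})}$ for every formula $\varphi$ and all such tuples. Call $\langle\varphi,\vec{d},\vec{e}\rangle$ \emph{relevant} when $\val{\varphi(a,\vec{d})}\in G$. If the condition
\begin{equation}\label{Eq: finite test}
\val{\exists v\,\varphi(v,\vec{e})}\in G\text{ for every relevant }\langle\varphi,\vec{d},\vec{e}\rangle
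\end{equation}
fails, let $F_{\gamma+1}\coloneqq G$ and add nothing to $H_P$. Otherwise, associate with each relevant triple the set
\[
Z\coloneqq\{\langle i,\alpha\rangle\in I\times\omega\mid\alpha\in M^1_i\text{ and }M^1_i\vDash\varphi(\alpha,\vec{e}(i))\}.
\]
These sets form a nonempty family of size $\leq\kappa_\gamma$, closed under binary intersections.

To verify Condition (\ref{Eq: local}), consider one of these sets $Z$ and some $B\in G$. The set $B\cap\val{\exists v\,\varphi(v,\vec{e})}$ is dense in some condition $p$, and we may assume that $\emptyset\in\dom p$. Then $b$ has a constant value $m$ on $[p]$, so
\[
B\cap\val{\exists v\,\varphi(v,\vec{e})}\cap[p]\subseteq\bigcup_{\alpha<m}\{i\in B\mid\langle i,\alpha\rangle\in Z\}.
\]
By Proposition \ref{Prop: dense} the left-hand side is somewhere dense and, therefore, so is one of the finitely many sets on the right.

Let $\xi$ and $F_{\gamma+1}\supseteq G$ be given by the Realization Lemma. Define $a'(i)\coloneqq g_\xi(i)$ when $g_\xi(i)\in M^1_i$, and $a'(i)\coloneqq0$ otherwise. Then
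\begin{equation}\label{Eq: finite realized}
\val{\varphi(a',\vec{e})}\in F_{\gamma+1}\text{ for every relevant }\langle\varphi,\vec{d},\vec{e}\rangle.
\end{equation}
We add $\langle a,a'\rangle$ to $H_P$. This completes the construction, and $U\coloneqq\bigcup_\gamma F_\gamma$ is an ultrafilter.

Fix $P$ such that the ultraproducts $M^\ell\coloneqq\prod_iM^\ell_i/U$ are elementarily equivalent. We show by induction on the stages that every task concerning $P$ adds a pair to $H_P$, and that for every formula $\psi$ and all componentwise related tuples $\vec{d}$ and $\vec{e}$,
\begin{equation}\label{Eq: finite preserve}
M^0\vDash\psi(\vec{d})\ \text{ if and only if }\ M^1\vDash\psi(\vec{e}).
\end{equation}
Initially this is the elementary equivalence of $M^0$ and $M^1$, and limit stages are immediate. By symmetry, it suffices to consider a task $\langle P,0,a\rangle$. Since $G\subseteq U$ decides the sets involved, $\langle\varphi,\vec{d},\vec{e}\rangle$ is relevant exactly when $M^0\vDash\varphi(a,\vec{d})$. In this case the inductive hypothesis gives $M^1\vDash\exists v\,\varphi(v,\vec{e})$, so Condition (\ref{Eq: finite test}) holds. Hence, a pair $\langle a,a'\rangle$ is added. Condition (\ref{Eq: finite realized}), applied to formulas and to their negations, shows that Condition (\ref{Eq: finite preserve}) is preserved.

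Thus, every element of either product occurs in a pair of $H_P$. By Condition (\ref{Eq: finite preserve}) the relation $H_P$ induces an isomorphism from $M^0$ onto $M^1$.
\end{proof}

\end{document}
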